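\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\length}{length}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\phi}{\varphi}

\title{Bounding Pinch Point Schemes by Counting Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cartisano and Patel proved that if a smooth surface maps birationally, with finite ramification, onto a non-degenerate surface $Y\subset\P^N$ with $N\geq4$, then a general projection to $\P^3$ has a pinch point scheme of length at least $2N-6$, with equality exactly for rational normal scrolls. We give a short proof which replaces their induction on inner projections by one exact sequence and a count of vanishing orders at a point of a hyperplane section.
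\end{abstract}

\maketitle

\section{Introduction}

When a smooth projective surface is projected generally to $\P^3$, the image has only ordinary singularities \cite[Theorem 2.5]{CF}. Among them are the \textit{pinch points}, the images of the finitely many points where the projection fails to be an immersion. Cartisano and Patel determined how few of these there can be.

\begin{theorem}[{\cite[Theorem 1.1]{CP}}]
\label{thm:embedded}
For $N\geq4$, a general projection to $\P^3$ of a smooth non-degenerate surface $X\subset\P^N$ has at least $2N-6$ pinch points. It has exactly $2N-6$ if and only if $X$ is a rational normal scroll.
\end{theorem}

The purpose of this paper is to give a simpler proof. Write $\gamma_2$ for the number of pinch points and $\zeta$ for the hyperplane class. If $K_X+\zeta$ is not effective, the theorem can be read off from the Riemann--Roch and Noether formulas. If it is effective, we prove
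$$\gamma_2\ \geq\ h^0(J(1))-4h^0(\cO_X(1))\ \geq\ 2N-5,$$
where $J$ is the bundle of first-order jets of $\cO_X(1)$. The first inequality holds because $\gamma_2$ is the length of the cokernel of a map $\cO_X^{\oplus4}\to J$. The second comes from writing down sections of $J(1)$.

\begin{remark} We indicate how the argument relates to earlier work.
\begin{enumerate}
\item The proof in \cite{CP} is an induction on $N$ by projection from a general point of the surface. Its main step is to show that this projection is finitely ramified unless the surface is ruled by lines. That step uses the second fundamental form, Segre's classification of surfaces with a two-dimensional family of plane curves, and the linearity of Gauss fibers. The proof also needs the General Position Theorem and a structure lemma for ruled surfaces. We use none of these. As in \cite{CP}, we recognize the scrolls at the end by their minimal degree, and our Lemma \ref{lem:identity} extends the formula for ruled surfaces in \cite[Lemma 3.9]{CP}.

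\item When the tangent variety $\Theta_X$ has dimension four, $\gamma_2$ is the product of $\deg\Theta_X$ and the tangent degree of $X$. Hernandez Gomez and Russo \cite{HR} study both factors for varieties of any dimension. They prove that $\deg\Theta_X\geq2(N-\dim\Theta_X+1)$ when $\Theta_X$ differs from the secant variety, and that the tangent degree is never $1$ when $N=2\dim X$. This gives another approach to the inequality in Theorem \ref{thm:embedded}. The tangent variety plays no part in our proof.

\item Our tools are standard. For jet bundles in the study of projected surfaces, see \cite{Piene}. Studying adjoint divisors by restriction to a hyperplane section is the basic method of adjunction theory \cite{Sommese}. In Lemma \ref{lem:count} we count products of sections in the manner of Castelnuovo, together with the image of the Gaussian map \cite{Wahl}, using the usual lower bounds for sumsets \cite[Chapter 1]{Nathanson}. To our knowledge, the use of Lemmas \ref{lem:cokernel} and \ref{lem:count} to bound pinch points is new.
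\end{enumerate}
\end{remark}

We prove the theorem in the full generality of \cite{CP}, where the embedding is replaced by a finitely ramified map; this is Theorem \ref{thm:main}. Section \ref{sec:conventions} fixes notation and states the classical results we need. Section \ref{sec:proof} contains four lemmas and the proof. Section \ref{sec:further}, on which the proof does not depend, gives a further shortcut for embedded surfaces and poses a question.

\section{Definitions and Conventions}
\label{sec:conventions}

The ground field $k$ is algebraically closed of characteristic $0$, and surfaces are irreducible and projective. For a morphism $\phi$ from a smooth surface to a projective space, $\Ram(\phi)$ is the subscheme on which $d\phi$ has rank at most $1$.

\begin{definition}[{\cite[Definition 2.1]{CP}}]
A morphism $\phi:X\to\P^N$ from a smooth surface is \textbf{uncrumpled} if it is birational onto its image, the image lies in no hyperplane, and $\Ram(\phi)$ is finite.
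\end{definition}

\begin{setting}
\label{setting}
Fix an uncrumpled map $\phi:X\to\P^N$ with $N\geq4$, and let $Y=\phi(X)$. Since $\phi$ contracts no curve, it is finite, so $\cO_X(1)=\phi^*\cO_{\P^N}(1)$ is ample. Let $\zeta$ be its class, and put
$$K=K_X,\qquad D=K+2\zeta,\qquad d=\zeta^2=\deg Y,\qquad n=h^0(\cO_X(1))-1\geq N.$$
Let $C\subset X$ be the preimage of a general hyperplane. It avoids $\Ram(\phi)$, and it is smooth and irreducible by Bertini's theorem. Its genus $g$ satisfies $2g-2=(K+\zeta)\zeta$.
\end{setting}

The bundle $J$ of first-order jets of $\cO_X(1)$ is an extension
\begin{equation}
\label{eq:jets}
0\to\Omega_X(1)\to J\to\cO_X(1)\to0,
\end{equation}
so $c_1(J)=K+3\zeta$ and $c_2(J)=c_2(T_X)+2K\zeta+3d$. Every section $s$ of $\cO_X(1)$ lifts to a section $j(s)$ of $J$, given in a local trivialization by $(s,ds)$. The jets of the linear forms on $\P^N$ generate $J$ away from $\Ram(\phi)$.

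A general four-dimensional space $W$ of linear forms defines a morphism $f:X\to\P^3$. The \textit{pinch point scheme} $\Ram(f)$ is the degeneracy scheme of
$$j_W:W\otimes\cO_X\to J.$$
It is finite, because at each point outside $\Ram(\phi)$ the failure of $j_W$ to be surjective is a condition of codimension two on $W$. By the Thom--Porteous formula its length is
\begin{equation}
\label{eq:pinch}
\gamma_2=c_1(J)^2-c_2(J)=6d+4K\zeta+K^2-c_2(T_X).
\end{equation}
When $\phi$ is an embedding, this is the number of pinch points. We can now state the general form of the theorem.

\begin{theorem}[{\cite[Theorem 2.5]{CP}}]
\label{thm:main}
In Setting \ref{setting} we have $\gamma_2\geq2N-6$, and equality holds if and only if $Y$ is a rational normal scroll.
\end{theorem}

Besides the Riemann--Roch and Noether formulas, the proof uses three textbook results.

\begin{theorem}[Vanishing {\cite[Theorem 4.3.1]{Lazarsfeld}}]
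\label{thm:vanishing}
If $A$ is a nef divisor on a smooth surface $X$ and $A^2>0$, then $H^i(K_X+A)=0$ for $i>0$. Dually, $H^i(-A)=0$ for $i<2$.
\end{theorem}

\begin{theorem}[Surfaces of minimal degree \cite{EHmin}]
\label{thm:minimal}
A non-degenerate surface in $\P^N$ has degree at least $N-1$. Those of degree $N-1$ are the rational normal scrolls, cones included, and the Veronese surface in $\P^5$. All of them are normal.
\end{theorem}

\begin{theorem}[Pl\"ucker formula {\cite[Section 7.5]{EH3264}}]
\label{thm:plucker}
Let $U$ be an $n$-dimensional space of sections of a line bundle of degree $d$ on a smooth projective curve of genus $g$. Let $a_1(p)<\dots<a_n(p)$ be the orders of vanishing at $p$ of the nonzero elements of $U$. Then
$$\sum_p\sum_{i=1}^n\bigl(a_i(p)-(i-1)\bigr)=nd+n(n-1)(g-1).$$
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We work in Setting \ref{setting}. The first two lemmas will settle the case in which $K+\zeta$ is not effective.

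\begin{lemma}
\label{lem:nef}
The divisor $D$ is nef. In particular, $D^2\geq0$.
\end{lemma}

\begin{proof}
The restriction $D|_C=K_C+\zeta|_C$ has degree $2g-2+d\geq2g$, so it has no base points. Its sections extend to $X$ because $H^1(K+\zeta)=0$. The base locus of $|D|$ therefore misses the ample curve $C$, and so contains no curve.
\end{proof}

\begin{lemma}
\label{lem:identity}
We have $\gamma_2=2d+4g-4+2D^2-12h^0(K+\zeta)$.
\end{lemma}

\begin{proof}
By Noether's formula, \eqref{eq:pinch} reads $\gamma_2=6d+4K\zeta+2K^2-12\chi(\cO_X)$. Now substitute
$$K\zeta=2g-2-d,\qquad K^2=D^2-8(g-1),\qquad \chi(\cO_X)=h^0(K+\zeta)-(g-1).$$
The first two equalities come from adjunction, and the third from Riemann--Roch and Theorem \ref{thm:vanishing}.
\end{proof}

The next two lemmas bound $h^0(J(1))$ from above and from below.

\begin{lemma}
\label{lem:cokernel}
If $D^2>0$, then $h^0(J(1))\leq4(n+1)+\gamma_2$.
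\end{lemma}

\begin{proof}
The cokernel $Q$ of $j_W$ has finite length. The kernel is reflexive of rank one, hence invertible, and taking determinants identifies it with $(\det J)^{-1}$. Whitney's formula gives $c(Q)=c(J)\bigl(1-c_1(J)\bigr)$, so
$$\length Q=-c_2(Q)=c_1(J)^2-c_2(J)=\gamma_2.$$
Twisting by $\cO_X(1)$, we obtain an exact sequence
$$0\to\cO_X(-D)\to W\otimes\cO_X(1)\to J(1)\to Q(1)\to0.$$
By Lemma \ref{lem:nef} and Theorem \ref{thm:vanishing}, $H^1(-D)=0$. Hence every section of $J(1)$ that maps to zero in $Q(1)$ comes from $W\otimes H^0(\cO_X(1))$, which has dimension $4(n+1)$.
\end{proof}

\begin{lemma}
\label{lem:count}
If $g\geq1$, then $h^0(J(1))\geq6n-1$.
\end{lemma}

\begin{proof}
Put $V=H^0(\cO_X(1))$. As $s,t$ range over $V$, let $S\subset H^0(\cO_X(2))$ be the span of the products $st$, and let $G\subset H^0(\Omega_X(2))$ be the span of the Wronskians $[s,t]=s\,dt-t\,ds$. In the twist of \eqref{eq:jets} by $\cO_X(1)$, the product $st$ lifts to $s\,j(t)$. Therefore $h^0(J(1))\geq\dim S+\dim G$.

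Let $t\in V$ be an equation of $C$. The restriction $V_C$ of $V$ to $C$ has dimension $n$. Let $S_C\subset H^0(\cO_C(2))$ and $G_C\subset H^0(\Omega_C(2))$ be the spans of its products and its Wronskians. The surjection $S\to S_C$ kills $tV$, which has dimension $n+1$. The surjection $G\to G_C$ kills $[t,V]$, which has dimension $n$, since $[t,s]=t^2\,d(s/t)$ is zero only for $s\in kt$. Thus
$$h^0(J(1))\geq2n+1+\dim S_C+\dim G_C,$$
and it remains to show that $\dim S_C+\dim G_C\geq4n-2$.

As $g\geq1$, Theorem \ref{thm:plucker} provides a point $p\in C$ at which the vanishing orders $a_1<\dots<a_n$ of $V_C$ are not $0,1,\dots,n-1$. Since $\phi|_C$ is an unramified morphism, $a_1=0$ and $a_2=1$, so the $a_i$ are not in arithmetic progression. Because $n\geq4$, some four consecutive terms $u<v<w<z$ are not in arithmetic progression either.

Choose $s_i\in V_C$ of order $a_i$ at $p$. Then $s_is_j$ has order $a_i+a_j$, and for $i\neq j$ the Wronskian $[s_i,s_j]$ has order $a_i+a_j-1$. Sections of distinct orders are independent, so
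$$\dim S_C\geq\#\{a_i+a_j: i\leq j\},\qquad \dim G_C\geq\#\{a_i+a_j: i<j\}.$$
These two sets contain, respectively, the chains
\begin{gather*}
2a_1<a_1+a_2<2a_2<a_2+a_3<\dots<2a_n,\\
a_1+a_2<a_1+a_3<a_2+a_3<a_2+a_4<\dots<a_{n-1}+a_n,
\end{gather*}
which have $2n-1$ and $2n-3$ terms. We need two more elements, and there are three candidates:
\begin{itemize}
\item $u+w$ lies strictly between $u+v$ and $v+w$, so it is missing from the first chain unless $u+w=2v$;
\item $v+z$ lies strictly between $v+w$ and $w+z$, so it is missing from the first chain unless $v+z=2w$;
\item $u+z$ lies strictly between $u+w$ and $v+z$, so it is missing from the second chain unless $u+z=v+w$.
\end{itemize}
Any two of these three equations would put $u,v,w,z$ in arithmetic progression. So at least two of the candidates are new, and $\dim S_C+\dim G_C\geq(2n-1)+(2n-3)+2=4n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
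Suppose first that $h^0(K+\zeta)>0$. Intersecting $K+\zeta$ with the nef divisors $\zeta$ and $D$ gives $g\geq1$ and $D^2\geq D\zeta=2g-2+d>0$. Lemmas \ref{lem:cokernel} and \ref{lem:count} then yield
$$\gamma_2\geq(6n-1)-4(n+1)=2n-5>2N-6.$$

Suppose next that $h^0(K+\zeta)=0$. By Lemmas \ref{lem:nef} and \ref{lem:identity} and Theorem \ref{thm:minimal},
$$\gamma_2=2d+4g-4+2D^2\geq2d-4\geq2N-6.$$
If equality holds, then $d=N-1$ and $D^2=0$. In particular $Y$ is normal, so the finite birational map $X\to Y$ is an isomorphism. The Veronese surface has $D^2=1$, so $Y$ is a rational normal scroll.

Conversely, if $Y$ is a rational normal scroll, then again $X\cong Y$. Thus $X$ is a $\P^1$-bundle over $\P^1$, with $K^2=8$, $c_2(T_X)=4$, $K\zeta=-d-2$ and $d=N-1$. Equation \eqref{eq:pinch} gives $\gamma_2=2d-4=2N-6$.
\end{proof}

\section{Embedded surfaces and a further question}
\label{sec:further}

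For Theorem \ref{thm:embedded} alone, Clifford's theorem can replace Lemmas \ref{lem:cokernel} and \ref{lem:count}. We use it in the following form, which combines \cite[Chapter III, \S1]{ACGH} with Riemann--Roch: a line bundle $A$ on a smooth non-hyperelliptic curve $R$ with $0<\deg A<\deg K_R$ satisfies $\deg A>2(h^0(A)-1)$.

\begin{remark}
Assume that $\phi$ is an embedding and that $K+\zeta$ has a nonzero section $\eta$. Three general linear forms give an exact sequence
$$0\to\cO_X^{\oplus3}\to J\to A\to0,$$
where $A$ is supported on the ramification curve $R\in|K+3\zeta|$ of a general projection to $\P^2$. Since linear forms generate $J$, Kleiman's transversality theorem \cite{Kleiman} shows that $R$ is smooth and that $A$ is a line bundle on it. The curve $R$ is ample by Lemma \ref{lem:nef}, hence connected. The sequence gives $h^0(A)\geq N-2$, and a fourth general linear form gives a section of $A$ with cokernel $Q$, so $\deg A=\gamma_2$.

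By adjunction $K_R=\bigl(\zeta+2(K+\zeta)\bigr)|_R$. A general $R$ avoids any given point, so $\eta$ does not vanish identically on it. Multiplication by $\eta^2$ therefore places the hyperplane series of $R$ inside its canonical series. Hence $R$ is not hyperelliptic, and $\deg K_R\geq\zeta R=2d+2g-2\geq2N-4$. If $\gamma_2\leq2N-6$, Clifford's theorem would apply to $A$ and give $\gamma_2>2(N-3)$, a contradiction.
\end{remark}

For a general uncrumpled map, $R$ may be singular at the points of $\Ram(\phi)$, which is why we argued differently in Section \ref{sec:proof}. We do not reprove the classification of surfaces with near-minimal $\gamma_2$ in \cite[Section 4]{CP}.

When $K+\zeta$ is not effective, our proof bounds $\gamma_2$ in terms of the degree. We do not know whether the same bound holds in general.

\begin{problem}
Is $\gamma_2\geq2d-4$ for every uncrumpled map $X\to\P^N$ with $N\geq4$?
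\end{problem}

\end{document}
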